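# Distinct parts partitions without sequences: a Hardy–Ramanujan formula with square-root error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_k(n)$ count the partitions of $n$ into distinct parts that contain no $k$ consecutive integers. Bringmann, Mahlburg and Nataraj found the leading asymptotic term of $Q_k(n)$ for fixed $k$. We show that an explicit finite sum of Bessel functions gives $Q_k(n)$ with error $O(\sqrt{Q_k(n)})$, uniformly for all $k\ge3$, although the generating functions are not modular. We deduce a complete asymptotic expansion uniform in $k$, the law of the longest sequence in a random partition into distinct parts, and Turán inequalities with thresholds independent of $k$.

## 1. Introduction

Let $\mathcal C_k(q)=\sum_n Q_k(n)q^n$. We allow $k=\infty$, so that $Q_\infty(n)$ counts all partitions into distinct parts. In that case terms involving $e^{-ku}$ are omitted. Put
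$$L(u)=\operatorname{Li}_2(e^{-u})-\tfrac1k\operatorname{Li}_2(e^{-ku}),\qquad V(u)=\tfrac12u^2+L(u).$$
Let $w=w_k$ be the positive root of $w+w^2+\dots+w^k=1$, and set
$$u_0=-\log w,\qquad A=A_k=V(u_0),\qquad V_r=V^{(r)}(u_0).$$

### Previous results

Bringmann, Mahlburg and Nataraj [3, Theorem 1.2] proved that, for fixed $k$,
$$Q_k(n)\sim \frac{A^{1/4}}{2\sqrt{\pi V_2}\,n^{3/4}}\,e^{2\sqrt{An}}.\tag{1}$$
Their Tauberian proof gives no error term and no uniformity in $k$. Choi, Kim and Lovejoy [5] treated an overpartition analogue. To my knowledge, (1) is the best published result for $3\le k<\infty$.

Exact formulas are known in the modular cases $k=2$ (Lehner [10]) and $k=\infty$ (Hua [9]). One is also known for partitions without 2-sequences when repeated parts are allowed, by mock modularity (Bridges and Bringmann [2]). For $3\le k<\infty$, the function $\mathcal C_k$ is not modular (Proposition 12).

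For the related Nahm sums, expansions to all orders are known; see Vlasenko–Zwegers [12], Garoufalidis–Zagier [7] and Bringmann–Man–Rolen–Storzer [4]. Such expansions concern one fixed series and give relative errors $O_N(n^{-N})$ for its coefficients. The theorem below saves a power of $Q_k(n)$ itself and is uniform in $k$.

### New results

Define rational numbers $h_j$ and functions $e_j,\psi_j\in\mathbb Q(e^{-u})$ by
$$h(z)=\frac1{2\sinh(z/2)}-\frac1z=\sum_{j\ge1}h_jz^j,\qquad e_j=h_jL^{(j+1)},\qquad \sum_{j\ge0}\psi_j\varepsilon^j=\exp\sum_{j\ge1}e_j\varepsilon^j,$$
the last identity being formal. Set
$$a_N=a_N(k)=\frac1{\sqrt{2\pi}}\sum_{m=0}^N(-1)^m\,\Gamma(m+\tfrac12)\operatorname*{Res}_{u=u_0}\frac{\psi_{N-m}(u)}{(V(u)-A)^{m+1/2}},\tag{2}$$
where $(V(u)-A)^{1/2}=\sqrt{V_2/2}\,(u-u_0)+\cdots$. Then $a_N/a_0\in\mathbb Q(w)$, and
$$a_0=V_2^{-1/2},\qquad \frac{a_1}{a_0}=\frac{1-V_2}{24}+\frac{V_4}{8V_2^2}-\frac{5V_3^2}{24V_2^3}.$$
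Let $I_\nu$ be the modified Bessel function.

**Theorem 1.** For all $3\le k\le\infty$ and $n\ge1$,
$$Q_k(n)=\sum_{0\le j\le\frac32\sqrt{A_kn}}a_j(k)\Big(\frac{A_k}{n}\Big)^{\frac{j+1}2}I_{j+1}\big(2\sqrt{A_kn}\big)+O\Big(e^{(\sqrt{A_k}-\frac1{200})\sqrt n}\Big),$$
with an absolute implied constant. In particular, the error is $O(\sqrt{Q_k(n)})$, uniformly in $k$.

Square-root accuracy is what the first term of the Hardy–Ramanujan–Rademacher series gives for $p(n)$. We do not claim that our error exponent is optimal.

**Corollary 2.** For every $N\ge1$, uniformly in $3\le k\le\infty$,
$$Q_k(n)=\frac{A^{1/4}e^{2\sqrt{An}}}{2\sqrt{\pi V_2}\,n^{3/4}}\Big(1+\sum_{r=1}^{N-1}\frac{b_r(k)}{n^{r/2}}+O_N(n^{-N/2})\Big).$$
Here $b_r(k)=O_r(1)$ and $b_1=\frac{a_1}{a_0}\sqrt A-\frac3{16\sqrt A}$.

**Corollary 3.** Let $R_n$ be the length of the longest sequence of consecutive parts in a uniformly random partition of $n\ge2$ into distinct parts. Uniformly in $k\ge1$,
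$$\mathbb P(R_n<k)=\exp\Big(-\frac{2\sqrt{3n}}{\pi k2^k}\Big)+O\Big(\frac{\log^2n}{\sqrt n}\Big).$$

**Corollary 4.** For every $d\ge2$ there is $n_d$ such that $\sum_{j=0}^d\binom djQ_k(n+j)X^j$ has $d$ distinct real roots for all $n\ge n_d$ and all $3\le k\le\infty$. In particular, these sequences are all log-concave beyond a common threshold.

### Method and conventions

The integral (6) below is the one obtained in [3] by Meinardus's constant term method. We combine it with the circle method and a truncated Borel–Laplace transform along a path of steepest descent. The latter technique is classical, and Fantini and Wheeler [6] apply it to related integrals of quantum dilogarithms. Our main task is to bound the radius of convergence of the Borel transform from below by more than $3A_k/4$, uniformly in $k$.

Throughout, $3\le k\le\infty$. Implied constants are absolute unless marked otherwise, and all $o(\cdot)$ terms are uniform in $k$. We write $u=\sigma+i\theta$ and $x_+=\max(x,0)$, and we fix
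$$K=300,\qquad T=0.62.$$

## 2. The generating function away from $q=1$

Let $\Phi(x)=1+x+\dots+x^{k-1}$. Then
$$V'(u)=u-\log\Phi(e^{-u})=-\log(e^{-u}+\dots+e^{-ku}).$$
So $V''\ge1$ on the real axis, and $A$ is the minimum of $V$ there. Since $L(u)=\int_u^\infty\log\Phi(e^{-t})\,dt$, the numbers $A_k$ increase with $k$. We have $w_3=0.5436\ldots$, $A_3=0.7738\ldots$, $A_\infty=\pi^2/12$, and $w^{k+1}=2w-1$. Hence
$$\tfrac12\le w<0.55,\qquad 0.77<A\le\frac{\pi^2}{12},\qquad 1\le V_2=2-(k-1)\frac{2w-1}{1-w}\le2,\tag{3}$$
with $V_2=2$ for $k=\infty$.

Put $c_m=1-k$ if $k\mid m$, and $c_m=1$ otherwise. Then $\log\Phi(x)=\sum c_mx^m/m$ and $L(u)=\sum c_me^{-mu}/m^2$. Since $(k-2)/k^2\le1/8$, and $\sum_{l>x}l^{-2}\le2/x$ for $x>0$, we have for integers $M\ge1$
$$|c_m|\le m,\qquad \sum_{m\ge1}\frac{|c_m|}{m^2}\le\frac{3\pi^2}{16},\qquad \sum_{m>M}\frac{|c_m|}{m^2}\le\frac3M.\tag{4}$$

Take a partition counted by $Q_k$ with $m$ parts, and subtract $1,2,\dots,m$ from the parts in increasing order. This is a bijection onto multisets of $m$ nonnegative integers with all multiplicities below $k$ (see [3, §3.2]). Therefore
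$$\mathcal C_k(q)=\sum_m q^{m(m+1)/2}\,[x^m]\prod_{j\ge0}\Phi(xq^j).$$
Let $q=e^{-\varepsilon}$ and $\eta=\operatorname{Re}\varepsilon>0$. The identity becomes $\mathcal C_k(e^{-\varepsilon})=\sum_mF_me^{-\varepsilon m^2/2}$, where
$$F(u)=\sum_{m\ge0}F_me^{-mu}=\exp\sum_{m\ge1}\frac{c_me^{-mu}}{2m\sinh(m\varepsilon/2)}\qquad(\sigma>-\eta/2).\tag{5}$$
We write $\log F$ for the last sum. Termwise Gaussian integration gives, for any $\sigma\ge0$,
$$\mathcal C_k(e^{-\varepsilon})=\frac1{i\sqrt{2\pi\varepsilon}}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{u^2/(2\varepsilon)}F(u)\,du.\tag{6}$$
Since $|2\sinh(m\varepsilon/2)|\ge m\eta$, (4) shows that for $\sigma\ge0$ the terms with $m>M$ contribute at most $3/(M\eta)$ to $\log F$.

**Lemma 5.** As $\eta\to0$, uniformly for $K\eta\le|\operatorname{Im}\varepsilon|\le\pi$,
$$|\mathcal C_k(e^{-\varepsilon})|\le e^{(3/16+o(1))/\eta}.$$

*Proof.* By conjugation we may assume $\omega=\operatorname{Im}\varepsilon>0$.

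*Case 1: $K\eta\le\omega\le\pi-K\eta$.* Call $m\le300$ resonant if $|m\omega-2\pi l|<K\eta$ for some integer $l$. For small $\eta$, all resonant $m$ give the same fraction $l/m$. Its reduced denominator $c$ is at least 3, because $\omega$ is at distance at least $K\eta$ from $\pi\mathbb Z$. Every resonant $m$ is a multiple of $c$. The other $m\le300$ satisfy $|2\sinh(m\varepsilon/2)|\ge2K\eta/\pi$.

Since $|c_m|=1+(k-2)\mathbf 1_{k\mid m}$, on the line $\sigma=1/3$ we get
$$\eta|\log F|\le\Big(\frac19+\frac18\Big)\operatorname{Li}_2(e^{-1})+\frac{3\pi}{2K}+\frac3{300}<0.123,$$
using $\operatorname{Li}_2(e^{-1})<0.409$. Cauchy's inequality now gives
$$|\mathcal C_k(e^{-\varepsilon})|\le e^{0.123/\eta}\sum_me^{m/3-\eta m^2/2}\ll\eta^{-1/2}e^{(0.123+1/18)/\eta},$$
and $0.123+1/18<3/16$.

*Case 2: $\varepsilon=i\pi+\varepsilon'$, with $\varepsilon'=\eta(1+iy)$ and $|y|\le K$.* We have $e^{-i\pi m^2/2}=\frac{1-i}2+\frac{1+i}2(-1)^m$. So, as in (6),
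$$\mathcal C_k(e^{-\varepsilon})=\frac1{i\sqrt{2\pi\varepsilon'}}\int e^{u^2/(2\varepsilon')}\Big(\frac{1-i}2F(u)+\frac{1+i}2F(u+i\pi)\Big)du.$$
We integrate on the line $2u=s=a+it$, with $a=\log2$.

Expand the terms $m\le M$ of (5) and then let $M\to\infty$. Both $e^{u^2/(2\varepsilon')}F(u)$ and $e^{u^2/(2\varepsilon')}F(u+i\pi)$ take the form $\exp\big(W(s)/(4\varepsilon')+o(1/\eta)\big)$, where
$$W(s)=\frac{s^2}2-e^{-s}+\sum_{l\ge2}\frac{(-1)^lc_{2l}e^{-ls}}{l^2}.$$
Put $\nu=k/\gcd(k,2)\ge2$, so that $(k-2)/\nu^2\le1/2$. The last sum has modulus at most
$$\operatorname{Li}_2(\tfrac12)-\tfrac12+\tfrac{k-2}{\nu^2}\operatorname{Li}_2(2^{-\nu})\le\operatorname{Li}_2(\tfrac12)-\tfrac12+\tfrac12\operatorname{Li}_2(\tfrac14)<0.217.$$
With $\phi=\arctan y$, $\kappa=\cos\phi$ and $d=t-ay$, it follows that
$$\operatorname{Re}\frac{W(s)}{1+iy}\le\frac{a^2}2-\frac{\kappa^2d^2}2-\frac\kappa2\cos(t+\phi)+0.217\kappa.$$

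If $|y|\ge1$, this is at most $0.241+0.717/\sqrt2<3/4$. If $|y|\le1$, then $|ay+\phi|<\pi/2$, so $-\cos(t+\phi)\le|d|$, and the bound is at most $0.241+\frac18+0.217<3/4$. Outside a fixed bounded range of $d$, the Gaussian term makes the integral negligible. The lemma follows. ∎

## 3. The phase function

Let $S=\{\sigma>0,\ |\theta|<\pi\}$. Define
$$\alpha=\begin{cases}\min(2\pi/k,\pi/2),&k\le20,\\0,&k\ge21,\end{cases}\qquad D=S\cup\{|\theta|<\alpha\},\qquad \Sigma=\{i\theta:|\theta|\ge\alpha\}.$$
All poles of
$$L''(u)=\frac1{e^u-1}-\frac k{e^{ku}-1}$$
are simple and lie in $\Sigma$. Thus $V$ is holomorphic on $D$ and continuous on $\overline D$, with $V(\bar u)=\overline{V(u)}$. Also $|V|\to\infty$ at infinity in $\overline D$; on the left this follows from $V'(u)=ku+O(1)$.

Let $\operatorname{Cl}(\theta)=\sum_m\sin(m\theta)/m^2$ be the Clausen function. On $[0,\pi]$ it equals $-\int_0^\theta\log(2\sin\frac t2)\,dt$. So it is strictly concave there, vanishes at both ends, and satisfies $\operatorname{Cl}(\theta)\ge\theta(1-\log\theta)$. We also use $\max\operatorname{Cl}=\operatorname{Cl}(\pi/3)<1.015$ and $\operatorname{Cl}(\pi/2)>0.915$. Put
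$$G(\theta)=-\operatorname{Im}V(i\theta)=\operatorname{Cl}(\theta)-\tfrac1k\operatorname{Cl}(k\theta),\qquad H(\theta)=\min\Big(\frac{3\pi}2,\frac{(k+1)\theta}2\Big).$$

**Lemma 6.**

(a) For $u\in S$ with $\theta>0$, we have $\theta/2\le\operatorname{Im}V'(u)\le H(\theta)$.

(b) The only critical point of $V$ in $D$ is $u_0$. For $u\in\overline D$ with $\theta>0$,
$$-\operatorname{Im}V(u)\ge G(\theta)-\sigma_+H(\theta).\tag{7}$$

(c) $G>0$ on $(0,\pi)$.

(d) If $k\le20$, then $G(\theta)\ge\frac58\min(1,\theta/\alpha)$ on $[0,\pi/2]$.

*Proof.* (a) The function
$$\operatorname{Im}V'=\theta+\arg(1-e^{-u})-\arg(1-e^{-ku})$$
is bounded and harmonic in the upper half of $S$. It equals $0$ on $\theta=0$ and $\pi$ on $\theta=\pi$. On $\sigma=0$, apart from finitely many points, it equals $(\theta+\langle k\theta\rangle)/2$. Here $\langle k\theta\rangle\in[0,2\pi)$ is the residue modulo $2\pi$, to be replaced by $\pi$ when $k=\infty$. The maximum principle for bounded harmonic functions gives each of the three bounds.

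(b) For $|\theta|<\alpha$, the identity $\Phi(x)=x^{k-1}\Phi(1/x)$ gives $V'(u)-V'(-u)=(k+1)u$. With (a), this shows that $\operatorname{Im}V'\ge(k+1)\theta/2$ for $\sigma\le0$ and $0<\theta<\alpha$. Hence $\operatorname{Im}V'>0$ in the whole upper half of $D$. On the real axis $V$ is strictly convex, so $u_0$ is the only critical point. Integrating horizontally from $i\theta$ gives (7).

(c) This is clear for $k=\infty$. Otherwise write $k\theta=2\pi j+\phi$ with $0\le\phi<2\pi$. If $\phi\notin(0,\pi)$, then $\operatorname{Cl}(\phi)\le0$ and we are done. If $\phi\in(0,\pi)$, then
$$\theta=\tfrac1k\,\phi+\tfrac{2j}k\,\pi+\tfrac{k-1-2j}k\cdot0$$
is a convex combination, because $2j<k$. Strict concavity gives $\operatorname{Cl}(\theta)>\operatorname{Cl}(\phi)/k$.

(d) Suppose $4\le k\le20$ and $\alpha\le\theta\le\pi/2$. Then $\theta\ge\pi/10$ and $1/k\le\theta/(2\pi)$, so
$$G(\theta)\ge\operatorname{Cl}(\theta)-1.015\,\theta/(2\pi).$$
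The right side is concave. It exceeds $0.627$ at $\pi/10$ and $0.66$ at $\pi/2$, so $G(\theta)>5/8$. For $k=3$ we have $\alpha=\pi/2$ and $G(\alpha)=\frac43\operatorname{Cl}(\pi/2)>5/8$.

Finally, $G(0)=0$, and $G'=\log\frac{\sin(k\theta/2)}{\sin(\theta/2)}$ decreases on $(0,2\pi/k)$. So $G$ is concave on $[0,\alpha]$, which gives the claim there. ∎

The next estimate controls the radius of convergence of the Borel transform.

**Lemma 7.** We have $|V-A|\ge5/8$ on $\partial D$. Moreover, for all $u\in\overline D$,
$$|V(u)-A|+6\operatorname{dist}(u,\Sigma)\ge\tfrac58.\tag{8}$$

*Proof.* By symmetry and continuity we may assume $\theta>0$.

*The range $\pi/2\le\theta\le\pi$, $\sigma\ge0$.* Here $\operatorname{Re}e^{-u}\le0$, so
$$\operatorname{Re}\operatorname{Li}_2(e^{-u})=-\int_0^1\log|1-te^{-u}|\,\frac{dt}t\le0.$$
If $\sigma\le1$, then $\operatorname{Re}V\le\frac12-\frac{\pi^2}8+\frac{\pi^2}{18}<0$. If $\sigma\ge1$, then (4) gives $\operatorname{Im}V\ge\frac\pi2-\frac{3\pi^2}{16e}>0.88$. In both cases $|V-A|>0.77$.

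*The range $\theta\le\pi/2$, for $k\le20$.* Since $5/(8\alpha)<2$, Lemma 6(d) and (7) give
$$|V(u)-A|\ge\tfrac58-2(\alpha-\theta)_+-\tfrac{3\pi}2\sigma_+.$$
As $4+9\pi^2/4<36$, Cauchy–Schwarz gives (8). The same inequality gives $|V-A|\ge5/8$ on the boundary ray $\theta=\alpha$, $\sigma\le0$.

*The range $\theta\le\pi/2$, for $k\ge21$.* We may assume $0\le\sigma\le0.11$, since otherwise $6\sigma>5/8$. Let $V_\infty$ denote the function $V$ for $k=\infty$. Then
$$V_\infty(i\theta)-A_\infty=Y(\theta)-i\operatorname{Cl}(\theta),\qquad Y(\theta)=\frac{\pi^2}{12}-\frac{\pi\theta}2-\frac{\theta^2}4.$$
Both $Y$ and $\operatorname{Cl}$ are concave, and they have the following lower bounds.

| $\theta$ | $0$ | $0.1$ | $0.2$ | $0.35$ | $\pi/2$ |
|---|---|---|---|---|---|
| $Y\ge$ | 0.822 | 0.662 | 0.498 | 0.242 | not needed |
| $\operatorname{Cl}\ge$ | 0 | 0.330 | 0.521 | 0.717 | 0.915 |

On the four successive intervals, take the inner product of $(Y,\operatorname{Cl})$ with the unit vectors
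$$(\tfrac{12}{13},\tfrac5{13}),\qquad(\tfrac45,\tfrac35),\qquad(\tfrac35,\tfrac45),\qquad(0,1).$$
Each inner product is concave and is at least $0.711$ at both endpoints. Therefore $|V_\infty(i\theta)-A_\infty|\ge0.711$.

In the present range, $V_\infty'=\log(e^u-1)$ has imaginary part in $[0,\pi]$, and $\sigma\le|e^u-1|\le1/\sigma$. So
$$|V_\infty'|\le\sqrt{\log^2\sigma+\pi^2}\le6+(\log(1/\sigma)-5)_+.$$
Integration gives $|V_\infty(u)-V_\infty(i\theta)|\le6\sigma+e^{-5}$. Also $|V-V_\infty|\le\pi^2/126$ and $0\le A_\infty-A\le\operatorname{Li}_2(w^k)/k<10^{-6}$. Altogether,
$$|V(u)-A|+6\sigma\ge0.711-e^{-5}-\frac{\pi^2}{126}-10^{-6}>\frac58.$$

This proves (8). The horizontal parts of $\partial D$ were treated above, and the rest of $\partial D$ lies in $\Sigma$. ∎

**Lemma 8.** There is a holomorphic map $U:\{|\zeta|^2<5/8\}\to D$ with
$$V(U(\zeta))=A+\zeta^2,\qquad U(0)=u_0,\qquad U'(0)=\sqrt{2/V_2}.$$
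It has the following properties.

(a) $U'(\zeta)=O(1)$ for $|\zeta|^2\le0.624$.

(b) The arc $\gamma=\{U(is):s\in\mathbb R,\ s^2\le T\}$ lies in the half-plane $\sigma\ge0.13$.

(c) The point $U(i\sqrt T)$ is joined to $i\pi$ by a path in $\overline S$ of length $O(1)$, on which $V$ is real and at most $A-T$.

*Proof.* Let $\Omega$ be the component of $\{u\in D:|V-A|<5/8\}$ containing $u_0$. By Lemma 7, $V-A$ maps $\Omega$ properly onto the disc of radius $5/8$. By Lemma 6(b), it is an unbranched covering over the punctured disc. The map $\zeta\mapsto\zeta^2$ lifts near $0$ because $V_2\ne0$. By the lifting criterion, this lift extends to the whole disc $|\zeta|^2<5/8$, which defines $U$.

(a) The sets $\Omega$ are uniformly bounded. For $\sigma\ge0$ this follows from (4), and points with $\sigma<0$ occur for only finitely many $k$. Now apply Cauchy's estimate.

(b) Let $0<s\le\sqrt T$ and $u=U(is)$. As $V(u)<A$, the point $u$ is not real, so $\theta>0$ by continuity. Since $\operatorname{Im}V(u)=0$, (7) and Lemma 6(c) give $\sigma\ge G(\theta)/H(\theta)>0$. The first part of the proof of Lemma 7 then gives $\theta<\pi/2$.

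If $k\le20$, Lemma 6(d) and $(k+1)\alpha\le3\pi$ yield $\sigma\ge\frac58\cdot\frac2{3\pi}>0.13$.

If $k\ge21$, put $r=e^{-0.13}$. The function $\operatorname{Im}\operatorname{Li}_2(re^{i\theta})$ is concave on $[0,\pi]$, so it is at least $\frac{2\theta}\pi(r-r^3/9)$ for $\theta\le\pi/2$. Hence
$$\operatorname{Im}V(0.13+i\theta)\le\theta\Big(0.13-\frac2\pi\Big(r-\frac{r^3}9\Big)-\log(1-r^{21})\Big)<0.$$
Since $\operatorname{Im}V$ increases with $\sigma$, again $\sigma>0.13$. Negative $s$ follow by conjugation, and $u_0>0.13$ by (3).

(c) By Lemma 6, each $\theta\in(0,\pi)$ has a unique $\sigma(\theta)>0$ for which $v(\theta)=V(\sigma(\theta)+i\theta)$ is real. The resulting curve is smooth. It tends to $i\pi$ as $\theta\to\pi$, because $\sigma(\theta)\le2G(\theta)/\theta$. Taking imaginary parts in $\sigma'+i=v'/V'$ shows that $v'<0$.

The curve passes through $U(i\sqrt T)=\sigma_*+i\theta_*$, and
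$$A-T=V(\sigma_*)-\int_0^{\theta_*}\operatorname{Im}V'(\sigma_*+it)\,dt\ge A-\tfrac{3\pi}2\theta_*.$$
So $\theta_*\ge2T/(3\pi)$. The part of the curve with $\theta\ge\theta_*$ has length
$$\int\frac{|dv|}{|V'|}\le\frac2{\theta_*}\big(A-V(i\pi)\big)=O(1).\qquad∎$$

## 4. The Borel transform

Put $f_j(\zeta)=\psi_j(U(\zeta))U'(\zeta)$ and
$$\beta(t)=\frac1{\sqrt{2\pi}}\sum_{j\ge0}\frac{t^j}{\Gamma(j+\frac12)}\int_{-1}^1(1-v^2)^{j-1/2}f_j(iv\sqrt t)\,dv.\tag{9}$$
Each summand is even in $\sqrt t$, hence holomorphic in $t$.

**Proposition 9.** The series (9) converges uniformly and is $O(1)$ for $|t|\le0.623$. Its Taylor series is $\sum_Na_Nt^N/N!$. Consequently
$$\sum_{N\ge0}\frac{|a_N|T^N}{N!}=O(1).\tag{10}$$

*Proof.* Let $|\zeta|^2<0.624$, $\rho=0.624-|\zeta|^2$ and $u=U(\zeta)$. By (8), the disc of radius $\rho/6$ about $u$ stays at distance at least $1/6000$ from $\Sigma$. On this disc $L''=O(1)$. Indeed, for $k\ge21$ the disc lies in the right half-plane, where $|L''|\le2/\sigma$. For each of the remaining $k$, the function $L''$ is rational in $e^u$ and finite at $e^u=0,\infty$.

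Cauchy's estimate gives $|e_j(u)|\ll|h_j|\,j!\,(6/\rho)^j$. Also $\sum|h_j|6^j<\infty$, because $h$ is holomorphic for $|z|<2\pi$. The norm
$$\Big\|\sum b_j\varepsilon^j\Big\|=\sum\frac{|b_j|\rho^j}{j!}$$
on formal series is submultiplicative. Hence $\|\sum\psi_j\varepsilon^j\|\le\exp\|\sum e_j\varepsilon^j\|=O(1)$. With Lemma 8(a), this gives
$$f_j(\zeta)\ll j!\,(0.624-|\zeta|^2)^{-j}.$$
For $|t|\le0.623$ and $-1\le v\le1$,
$$\frac{|t|(1-v^2)}{0.624-|t|v^2}\le\frac{|t|}{0.624}.$$
So the $j$-th term of (9) is $\ll\sqrt{j+1}\,(|t|/0.624)^j$, which proves the first assertion.

By the beta integral, the coefficient of $t^N/N!$ in (9) is
$$\frac1{\sqrt{2\pi}}\sum_{j+m=N}(-1)^m\Gamma(m+\tfrac12)\,[\zeta^{2m}]f_j.$$
The substitution $u=U(\zeta)$ identifies this with (2). Cauchy's estimate gives (10). ∎

## 5. The generating function near $q=1$

For $\sigma\ge0$, (5) gives $\log F(u)=L(u)/\varepsilon+E(u,\varepsilon)$, where
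$$E(u,\varepsilon)=\sum_{m\ge1}\frac{c_m}me^{-mu}h(m\varepsilon).$$
Suppose $|\operatorname{Im}\varepsilon|\le K\eta$. The terms $m\le M$ contribute $O_M(1)$, and the others contribute at most $6/(M\eta)$. Thus
$$E(u,\varepsilon)=o(1/\eta)\quad\text{uniformly for }\sigma\ge0.\tag{11}$$

**Lemma 10.** Let $\sigma\ge0.13$, $0\le\rho\le T$ and $|\operatorname{Im}\varepsilon|\le K\eta$. For sufficiently small $\eta$,
$$\varepsilon^{1/2}e^{E(u,\varepsilon)}=\int_0^\rho e^{-\tau/\varepsilon}\sum_{j\ge0}\psi_j(u)\frac{\tau^{j-1/2}}{\Gamma(j+\frac12)}\,d\tau+O\big(|e^{-\rho/\varepsilon}|\big).$$

*Proof.* The function $h$ is bounded in the sector $|\operatorname{Im}z|\le K\operatorname{Re}z$, and $\sum|h_j|6^j<\infty$. Considering $|z|\le6$ and $|z|\ge6$ separately, we get
$$h(z)-\sum_{1\le j<N}h_jz^j\ll(|z|/6)^N$$
in that sector, uniformly in $N\ge0$. Now use $|c_m|\le m$, the bound $m^N\le N!\,8^Ne^{m/8}$, and the fact that $h$ is odd. Since $0.13>1/8$, we obtain
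$$E-\sum_{1\le j<N}e_j\varepsilon^j\ll N!\,(4|\varepsilon|/3)^N,\qquad e_j\ll j!\,(4/3)^j.\tag{12}$$
Choose $N=\lceil\rho/|\varepsilon|\rceil$. Then $4N|\varepsilon|/3\le0.9$ for small $\eta$. By Stirling's formula, the remainder in (12) is $\ll e^{-N}\le|e^{-\rho/\varepsilon}|$.

For $j\ge1$ we have
$$s_j:=\int_0^\rho e^{-\tau/\varepsilon}\frac{\tau^{j-1}}{(j-1)!}\,d\tau=\varepsilon^j-e^{-\rho/\varepsilon}\sum_{l<j}\frac{\rho^l\varepsilon^{j-l}}{l!}=e^{-\rho/\varepsilon}\sum_{l\ge j}\frac{\rho^l\varepsilon^{j-l}}{l!}.$$
If $j<N$, every term of the finite sum has modulus at most $\rho^j/j!$. If $j\ge N$, successive terms of the infinite sum have ratio at most $j/(j+1)$ in modulus. Hence
$$|s_j-\varepsilon^j\mathbf 1_{j<N}|\le(j+1)\frac{\rho^j}{j!}\,|e^{-\rho/\varepsilon}|.$$
Multiply by $|e_j|$ and sum, using (12) and $4T/3<1$. This gives
$$E=\int_0^\infty e^{-\tau/\varepsilon}\varphi(\tau)\,d\tau+O(|e^{-\rho/\varepsilon}|),\qquad \varphi(\tau)=\mathbf 1_{[0,\rho]}(\tau)\sum_{j\ge1}e_j\frac{\tau^{j-1}}{(j-1)!}.$$

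Both $E$ and $\|\varphi\|_1$ are $O(1)$. Exponentiating, we find
$$e^E=\int e^{-\tau_1/\varepsilon}\,d\mu(\tau_1)+O(|e^{-\rho/\varepsilon}|),\qquad \mu=\delta_0+\sum_{m\ge1}\frac{\varphi^{*m}}{m!},$$
where $\mu$ has total variation $O(1)$. Multiply by
$$\varepsilon^{1/2}=\int_0^\infty e^{-\tau_2/\varepsilon}(\pi\tau_2)^{-1/2}\,d\tau_2.$$

The region $\tau_1+\tau_2\le\rho$ gives the stated integral. This is because $\tau^{a-1}/\Gamma(a)$ convolved with $\tau^{b-1}/\Gamma(b)$ is $\tau^{a+b-1}/\Gamma(a+b)$, and all the series converge absolutely by (12).

In the remaining region, since $\operatorname{Re}(1/\varepsilon)\ge1$ for small $\eta$, we have $|e^{-(\tau_1+\tau_2)/\varepsilon}|\le|e^{-\rho/\varepsilon}|\,e^{\rho-\tau_2}$. So that region contributes $O(|e^{-\rho/\varepsilon}|)$. ∎

Define
$$\mathcal M(\varepsilon)=\frac1\varepsilon\int_0^T\beta(t)e^{(A-t)/\varepsilon}\,dt,\qquad B=\max\big(\tfrac3{16},A-T\big).$$

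**Proposition 11.** As $\eta\to0$, uniformly for $|\operatorname{Im}\varepsilon|\le\pi$,
$$\mathcal C_k(e^{-\varepsilon})=\mathcal M(\varepsilon)+O\big(e^{(B+o(1))/\eta}\big).$$

*Proof.* If $|\operatorname{Im}\varepsilon|\ge K\eta$, then $\mathcal M\ll\eta^{-1}e^{A/(K^2\eta)}$, and Lemma 5 applies.

Let $\varepsilon=\eta(1+iy)$ with $|y|\le K$, and put $\kappa=(1+y^2)^{-1/2}$. Take $\sigma=0$ in (6), whose integrand is $e^{V/\varepsilon+E}$. Replace the segment $[-i\pi,i\pi]$ by the arc $\gamma$ together with the path of Lemma 8(c) and its conjugate.

On the latter two paths, $\operatorname{Re}(V/\varepsilon)\le(A-T)/\eta$. On the rays $u=i\theta$ with $|\theta|\ge\pi$, (4) gives
$$\eta\operatorname{Re}\frac V\varepsilon\le-\frac{\kappa^2\theta^2}2+\frac{3\pi^2}{16}\kappa\le\frac{(3\pi^2/16)^2}{2\theta^2}\le\frac{9\pi^2}{512}<\frac3{16}.$$
The first of these inequalities also gives Gaussian decay for large $|\theta|$. By (11), the contour outside $\gamma$ contributes $O(e^{(B+o(1))/\eta})$.

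The contribution of $\gamma$ is
$$\frac1{\varepsilon\sqrt{2\pi}}\int_{-\sqrt T}^{\sqrt T}e^{(A-s^2)/\varepsilon}\,\varepsilon^{1/2}e^{E(U(is),\varepsilon)}\,U'(is)\,ds.$$
By Lemma 8(b), we may apply Lemma 10 with $\rho=T-s^2$. The error contributes $O(\eta^{-1}e^{(A-T)/\eta})$. In the main term, substitute $t=s^2+\tau$ and then $s=v\sqrt t$. By (9), the result is exactly $\mathcal M(\varepsilon)$. ∎

## 6. Proof of Theorem 1

For bounded $n$, all terms are bounded uniformly in $k$. So assume that $n$ is large, and put $\eta=\sqrt{B/n}$. Cauchy's formula and Proposition 11 give
$$Q_k(n)=\frac1{2\pi i}\int_{\eta-i\pi}^{\eta+i\pi}\mathcal M(\varepsilon)e^{n\varepsilon}\,d\varepsilon+O\big(e^{(2\sqrt B+o(1))\sqrt n}\big).$$
By (3),
$$A-4B=\min(A-\tfrac34,\ 2.48-3A)>0.0125,$$
so $\sqrt A-2\sqrt B>0.006$. The error is therefore $O(\mathcal E)$, where $\mathcal E=e^{(\sqrt A-1/200)\sqrt n}$.

Complete the segment to the rectangle with vertices $\eta\pm i\pi$ and $-1\pm i\pi$. The three new sides contribute $O(e^{n\eta})=O(\mathcal E)$. Since $\operatorname{Res}_{\varepsilon=0}\varepsilon^{-1}e^{v/\varepsilon+n\varepsilon}=I_0(2\sqrt{vn})$, we obtain
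$$Q_k(n)=\int_0^T\beta(t)\,I_0\big(2\sqrt{(A-t)n}\big)\,dt+O(\mathcal E).\tag{13}$$
Termwise integration gives
$$\mathcal I_j:=\int_0^A\frac{t^j}{j!}\,I_0\big(2\sqrt{(A-t)n}\big)\,dt=\Big(\frac An\Big)^{\frac{j+1}2}I_{j+1}(2\sqrt{An}).$$
For real $J\ge0$ and $0\le t\le A$, (10) implies
$$\beta(t)\mathbf 1_{t\le T}-\sum_{0\le j\le J}\frac{a_jt^j}{j!}\ll(t/T)^J.\tag{14}$$
For $t\le T$ this is a bound on the tail of the series, and for $t>T$ it is a bound on the finite sum.

Take $J=\frac32\sqrt{An}$. Since $I_0(x)\le e^x$, (13) and (14) give
$$Q_k(n)-\sum_{j\le J}a_j\mathcal I_j\ll\mathcal E+\max_{0<t\le A}(t/T)^Je^{2\sqrt{(A-t)n}}.$$
The logarithm of the last expression is concave in $t$ and stationary at $t=3A/4$. So the maximum is $(3A/(4T))^Je^{\sqrt{An}}$. This is at most $\mathcal E$, because $J\ge\sqrt n$ and
$$\frac{3A}{4T}\le\frac{\pi^2}{9.92}<0.995<e^{-1/200}.$$
This proves the formula in Theorem 1.

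Taking instead $J=N$ fixed in (14) gives
$$Q_k(n)=\sum_{j<N}a_j\mathcal I_j+O_N(\mathcal I_N).$$
Insert the classical expansion $I_\nu(x)\sim\frac{e^x}{\sqrt{2\pi x}}\big(1-\frac{4\nu^2-1}{8x}+\cdots\big)$, and use (3) and (10). This proves Corollary 2.

In particular $Q_k(n)\gg n^{-3/4}e^{2\sqrt{An}}$, so $\mathcal E\ll\sqrt{Q_k(n)}$. This completes the proof of Theorem 1. ∎

## 7. Applications

**Proof of Corollary 3.** Let $3\le k<\infty$. From $2w=1+w^{k+1}$ and $w<0.55$ we get $w^k=2^{-k}(1+O(k2^{-k}))$. Hence $V_2=2+O(k2^{-k})$ by (3). Comparing the minima of $V$ and $V_\infty$ gives
$$\frac{\operatorname{Li}_2(2^{-k})}k\le A_\infty-A_k\le\frac{\operatorname{Li}_2(w^k)}k.$$
Put $\lambda=2\sqrt{3n}/(\pi k2^k)$ and $\lambda'=2(\sqrt{A_\infty}-\sqrt{A_k})\sqrt n$. Then $\lambda\le\lambda'\le\lambda(1+O(k2^{-k}))$. By Corollary 2,
$$\mathbb P(R_n<k)=\frac{Q_k(n)}{Q_\infty(n)}=e^{-\lambda'}\big(1+O(k2^{-k}+n^{-1/2})\big)=e^{-\lambda}+O\big(n^{-1/2}+k2^{-k}(1+\lambda)e^{-\lambda}\big).$$
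If $k\le\log_2n$, use $k2^{-k}\ll k^2\lambda/\sqrt n$. If $k>\log_2n$, use $k2^{-k}\ll(\log n)/n$. For $k=1,2$, both $e^{-\lambda}$ and $\mathbb P(R_n<k)\le Q_3(n)/Q_\infty(n)$ are exponentially small in $\sqrt n$. ∎

**Proof of Corollary 4.** We use the argument of Griffin, Ono, Rolen and Zagier [8]. Corollary 2 with $N=2d$ and Taylor's theorem give, for $0\le j\le d$,
$$\log\frac{Q_k(n+j)}{Q_k(n)}=\mu j-\delta^2j^2+\sum_{l=3}^dg_lj^l+O_d(n^{-d}).$$
Here $\delta\asymp n^{-3/4}$ and $g_l=O_d(n^{1/2-l})=o(\delta^l)$, uniformly in $k$. Writing $e^{-t^2}=\sum\omega_lt^l$, we get
$$e^{-\mu j}\,\frac{Q_k(n+j)}{Q_k(n)}=\sum_{l\le d}(\omega_l+o(1))\,\delta^lj^l+o(\delta^d).$$
Also, coefficientwise in $X$,
$$\sum_j\binom djj^l(\delta X-1)^j=(-1)^l\frac{d!}{(d-l)!}(\delta X)^{d-l}+O_d(\delta^{d-l+1}).$$
Evaluate the polynomial of the corollary at $(\delta X-1)e^{-\mu}$ and divide by $\delta^dQ_k(n)$. The result converges, uniformly in $k$, to the Hermite polynomial
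$$\sum_m\frac{(-1)^md!}{m!\,(d-2m)!}X^{d-2m}.$$
This polynomial has $d$ distinct real roots, and so does every sufficiently close real polynomial of degree $d$. ∎

We finish with the non-modularity asserted in the introduction. The proof compares radial asymptotics with an expansion at a cusp, as is standard for Nahm sums (compare [12]).

**Proposition 12.** For $3\le k<\infty$ and $c\in\mathbb Q$, the function $q^c\mathcal C_k(q)$ is not a weakly holomorphic modular form on a congruence subgroup.

*Proof.* Suppose it is. Proposition 11 gives $\mathcal C_k(e^{-\varepsilon})\sim a_0e^{A/\varepsilon}$ as $\varepsilon\to0^+$. So the weight is zero, and $a_0$ is the leading coefficient at the cusp $0$.

A modular function on a congruence subgroup with rational coefficients at $\infty$ has cyclotomic coefficients at every cusp [11, §6.2]. Hence $V_2=a_0^{-2}$ lies in a cyclotomic field, and by (3) so does $w$. Being real, $w$ is then totally real.

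However, $x^k+\dots+x-1$ is irreducible over $\mathbb Q$, since its reciprocal is, by Brauer [1]. It has at most two real roots, by Descartes' rule applied to its multiple $x^{k+1}-2x+1$. This contradicts $k\ge3$. ∎
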